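\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\wh}{\widehat}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cL}{\mathcal L}
\newcommand{\VG}{\operatorname{\it VG}}
\newcommand{\writhe}{\operatorname{\it wr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Virtual Alexander polynomials from diagrams]{Normalized virtual Alexander polynomials from diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57K12, Secondary: 57K14}
\keywords{Virtual knots and links, twisted Alexander polynomials, virtual crossing number}

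\begin{abstract}
Boden, Dies, Gaudreau, Gerlings, Harper and Nicas used virtual braids to normalize the virtual Alexander polynomial and its twisted versions, and they obtained lower bounds for the virtual crossing number. We give a short proof of their theorem. The normalized polynomial is a determinant $\pm\det(I-J)$ that can be read from any diagram. After one change of variables, its invariance follows from the rules of conjugation in a group, while the bounds and the relation to the generalized Alexander polynomial are visible in the rows of $J$.
\end{abstract}
\maketitle

\section*{Introduction}

Given a virtual knot or link $K$, Boden, Dies, Gaudreau, Gerlings, Harper and Nicas \cite{BDG} construct a group $\VG_K$, a polynomial $H_K(s,t,q)$, and a twisted polynomial $H^\varrho_K(s,t,q)$ for each representation $\varrho\colon\VG_K\to GL_n(R)$. They show that $H_K$ is equivalent to the generalized Alexander polynomial $G_K(s,t)$ of \cite{Sawollek,KR,SW-Alexander}. They also produce a normalization $\wh H^\varrho_K$ whose indeterminacy involves no power of $q$, and whose degrees in $q$ and in $q^{-1}$ are at most $n$ times the virtual crossing number $v(K)$. These results are collected in Theorem \ref{main}, and the purpose of this note is to prove them simply.

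In \cite{BDG} the normalization is defined for closed braids. Its invariance rests on Kamada's virtual Markov theorem \cite{Kamada} and on block matrix calculations for three stabilizations and two exchange moves. The degree bounds are then stated without a separate proof.

Our approach is to work with an arbitrary diagram. Each short arc is expressed in terms of other arcs by the crossing at which it begins. The Jacobian $J$ of these expressions has its rows and columns indexed by the same set, so $\det(I-J)$ involves no choices, and it is unchanged when an arc is eliminated by substitution. In suitable generators, every crossing just conjugates the labels of its two strands. The Reidemeister moves can then be checked on words, for all orientations and all representations at once. No matrix identity has to be verified for them, and the only result we quote in this argument is the chain rule of Fox calculus.

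Several of the ingredients are known. In the untwisted case, a determinant defined on diagrams, with this indeterminacy and with a skein formula, is due to Sawollek \cite{Sawollek}, who builds on the invariance proof of Jaeger, Kauffman and Saleur \cite{JKS}. Afanasiev and Manturov \cite{AM} bound $v(K)$ by counting degrees in the determinant of \cite{Manturov}, and our count is a version of theirs. The untwisted identity in Theorem \ref{main}(iii) goes back to Bartholomew and Fenn \cite{BF}. Our change of variables is the one applied to the welded knot group by Boden, Gaudreau, Harper, Nicas and White \cite[\S3]{BGH}, who credit a similar one to Silver and Williams \cite{SW-Crowell}. For classical knots, determinants of the form $\det(I-J)$ are used in \cite{Goda,Zhuang,BV}, and Nagasaka \cite{Nagasaka} proves invariance of twisted Alexander polynomials through graph transformations akin to our Lemma \ref{operations}. What we add is the observation that, in these variables, one short argument on words gives the whole theorem, twisting included.

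Section \ref{sec-def} contains the definitions and the statement. The main argument occupies Sections \ref{sec-wirt} and \ref{sec-inv}, and Section \ref{sec-braid} identifies our determinant with the polynomials of \cite{BDG}. In Section \ref{sec-skein} we recover the skein formula and prove a divisibility property that was suggested by computations in \cite{BDG}.

\section{The virtual knot group and the normalized polynomial}\label{sec-def}

In this section we fix notation and state the theorem.

Diagrams are oriented and lie in the plane. They are considered up to planar isotopy and the generalized Reidemeister moves \cite{Kauffman}. These are the classical moves $(r1)$--$(r3)$, their purely virtual versions $(v1)$--$(v3)$, and the move $(v4)$, in which a strand with two virtual crossings slides past a classical crossing. We write $v(D)$ for the number of virtual crossings of $D$, and $v(K)$ for its minimum over the diagrams of $K$.

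We allow finitely many \emph{marks} on $D$ away from the crossings, with at least one on each component that has no crossing. Cutting both strands at every crossing, and cutting at every mark, divides $D$ into \emph{short arcs}. Each short arc $x$ receives one equation $x=w_x$ from the point where it begins. At a mark, $w_x$ is the preceding arc. At a crossing labeled as in Figure \ref{crossings}, the equations are
\begin{equation}\label{relations}
\begin{array}{lll}
\text{positive:}& c=a\,b\,s\,a^{-1}s^{-1},\quad& d=s\,a\,s^{-1},\\[2pt]
\text{negative:}& c=s^{-1}b\,s,& d=s^{-1}b^{-1}s\,a\,b,\\[2pt]
\text{virtual:}& c=q^{-1}b\,q,& d=q\,a\,q^{-1}.
\end{array}
\end{equation}
The \emph{virtual knot group} $\VG_D$ is generated by the short arcs, $s$ and $q$, subject to these equations and $[s,q]=1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,thick]
\foreach \p in {0,4,8}{
\node at (\p-0.2,-0.2) {$a$}; \node at (\p+1.2,-0.2) {$b$};
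\node at (\p-0.2,1.2) {$c$}; \node at (\p+1.2,1.2) {$d$};}
\draw[->] (1,0)--(0,1);
\draw[white,line width=6pt] (0.3,0.3)--(0.7,0.7);
\draw[->] (0,0)--(1,1);
\draw[->] (4,0)--(5,1);
\draw[white,line width=6pt] (4.7,0.3)--(4.3,0.7);
\draw[->] (5,0)--(4,1);
\draw[->] (8,0)--(9,1); \draw[->] (9,0)--(8,1);
\draw (8.5,0.5) circle (0.16);
\end{tikzpicture}
\caption{A positive, a negative and a virtual crossing.}
\label{crossings}
\end{figure}

Let $R$ be a commutative ring and $\cL_R=R[s^{\pm1},t^{\pm1},q^{\pm1}]$. Let $\al$ be the homomorphism from $\VG_D$ to the monomials of $\cL_R$ that sends every short arc to $t$, and sends $s,q$ to $s,q$. For a representation $\varrho\colon\VG_D\to GL_n(R)$, set $\Om(g)=\al(g)\varrho(g)$ and extend $\Om$ linearly. Using Fox derivatives \cite{Fox}, form the block matrix
$$J_D=\left(\Om\Big(\frac{\partial w_x}{\partial y}\Big)\right)_{x,y},$$
where $x$ and $y$ run over the short arcs in the same order.

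\begin{definition}\label{def}
For a diagram $D$ with $\mu$ components, set
$$\wh H^\varrho_D(s,t,q)=(-1)^{n\mu}\det(I-J_D).$$
In the \emph{untwisted case}, where $R=\ZZ$, $n=1$ and $\varrho$ is trivial, we omit $\varrho$.
\end{definition}

We recall the braid notation of \cite[\S4]{BDG}. A virtual braid $\be$ on $k$ strands is a word in letters $\si_i$, $\si_i^{-1}$ and $\tau_i$. Each letter acts by a substitution that replaces $(x_i,x_{i+1})$ by the words $(d,c)$ of \eqref{relations}, with $(a,b)=(x_{i+1},x_i)$, and fixes the other $x_j$. The three letters use the positive, negative and virtual lines, respectively. Substitutions compose by $x^{\be\gamma}=(x^\be)^\gamma$. We draw the strands upward, numbered from the right, with the first letter on top. Labels $x_j$ at the bottom then yield labels $x_j^\be$ at the top. (Other drawing conventions differ from this one by symmetries that preserve equivalence, $\mu$ and $v$.) The \emph{twisted Burau matrix} is $\Psi_\varrho(\be)=\big(\Om(\partial x_i^\be/\partial x_j)\big)$.

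For a Laurent polynomial $f$, let $\deg_{q^{\pm1}}f$ be the largest exponent of $q^{\pm1}$ in $f$, or $-\infty$ if $f=0$.

\begin{theorem}\label{main}
Let $D$ be a diagram of a virtual knot or link $K$, and let $\varrho\colon\VG_D\to GL_n(R)$ be a representation.
\begin{itemize}
\item[(i)] A generalized Reidemeister move from $D$ to $D'$ induces an isomorphism $\VG_D\cong\VG_{D'}$ that fixes $s$, $q$ and the arcs outside the disk of the move. If $\varrho$ is carried along this isomorphism, then
$$\wh H^\varrho_{D'}=\det\varrho(g)\,(st)^{jn}\,\wh H^\varrho_D$$
for some $g\in\VG_D$ and $j\in\ZZ$. Hence $\wh H^\varrho_K:=\wh H^\varrho_D$ is an invariant of $(K,\varrho)$ up to such factors, and up to $(st)^{jn}$ alone if $\varrho$ is unimodular.
\item[(ii)] $\deg_q\wh H^\varrho_K\le n\,v(K)$ and $\deg_{q^{-1}}\wh H^\varrho_K\le n\,v(K)$. In particular, the $q$-width of $\wh H^\varrho_K$ is at most $2n\,v(K)$.
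\item[(iii)] $\wh H^\varrho_D(s,t,q)=\wh H^\varrho_D(sq^{-1},tq,1)$.
\item[(iv)] If $D$ is the closure of a braid $\be$ on $k$ strands with writhe $\writhe(\be)$ and $v(\be)$ virtual crossings, then
$$\wh H^\varrho_D=(-1)^{n(\writhe(\be)+v(\be))}\det\big(\Psi_\varrho(\be)-I_{nk}\big).$$
\item[(v)] If $R$ is a unique factorization domain, then $\wh H^\varrho_K$ equals $H^\varrho_K$ up to units. In the untwisted case, $\wh H_K$, $H_K$ and $G_K(sq^{-1},tq)$ agree up to units.
\end{itemize}
\end{theorem}

The right side of (iv) is the normalized polynomial of \cite[Definitions 5.4 and 9.4]{BDG}. So (i) is the invariance proved in Sections 5 and 9 of that paper, and (ii) gives its Theorems 3.4, 5.6, 7.8 and 9.5. Parts (iii) and (v) contain its Theorems 4.5, 7.5 and 8.3 and Corollary 4.8. The definitions of the polynomials in (v) are recalled in Section \ref{sec-braid}.

\section{The Wirtinger form of the relations}\label{sec-wirt}

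In this section we list three ways to simplify the equations, and we use one of them to turn every crossing relation into a conjugation.

A \emph{system} consists of a finite set $X$ and one equation $x=w_x$ for each $x\in X$, where $w_x$ lies in the free product of the free group on $X$ with $\langle s,q\mid[s,q]\rangle$. Its \emph{group} is the quotient of this free product by the equations. Given a homomorphism $\Om$ from the group to $GL_n(\cL_R)$, we define $J$ as above and call $\det(I-J)$ the \emph{determinant} of the system. It does not depend on the ordering of $X$.

\begin{lemma}\label{operations}
The following operations preserve the group of a system. The first two preserve its determinant, and the third divides it by $\det\Om(y)^\ep$.
\begin{itemize}
\item[(a)] If $w_z$ does not involve $z$, delete $z$ and its equation, and substitute $w_z$ for $z$ in the other equations.
\item[(b)] Choose $g_x,h_x\in\langle s,q\rangle$, and rewrite the system as $\bar x=g_xw_xh_x$ in the new unknowns $\bar x=g_x\,x\,h_x$.
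\item[(c)] Replace an equation $y=y^{\ep}xy^{-\ep}$, where $\ep=\pm1$, by $y=x$.
\end{itemize}
\end{lemma}

\begin{proof}
The assertion about the group is clear in each case.

In (a), the chain rule shows that the new Jacobian has blocks $J_{xy}+J_{xz}J_{zy}$. Since the $(z,z)$ block of $I-J$ is $I_n$, the new matrix $I-J$ is the Schur complement of that block, and it has the same determinant.

In (b), the new blocks are $\Om(g_x)J_{xy}\Om(g_y)^{-1}$, so $I-J$ is replaced by a conjugate.

In (c), the block row of $I-J$ indexed by $y$ is obtained by applying $\Om$ to the derivatives of the relator $yw_y^{-1}$. The old relator is $y^\ep ry^{-\ep}$, where $r=yx^{-1}$ is the new one. Because $\Om(r)=I_n$, the product rule shows that the old row is $\Om(y)^\ep$ times the new row.
\end{proof}

By (a), the group $\VG_D$ and the polynomial $\wh H^\varrho_D$ do not depend on the marks.

For a short arc $x$, let $\la(x)$ be the winding number of the whole diagram about a point just to the left of $x$. This is the usual Alexander numbering of the underlying plane curve. At every crossing there is an integer $i$ with $\la(b)=\la(d)=i$ and $\la(a)=\la(c)=i+1$. Following \cite{BGH}, we apply (b) with
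$$\bar x=s^{\la(x)}\,x\,s^{1-\la(x)},\qquad\text{and we put}\quad u=sq^{-1}.$$
Thus $\al(\bar x)=st$ and $\al(u)=sq^{-1}$. The two longer words in \eqref{relations} become
\begin{align*}
s^{i+1}(absa^{-1}s^{-1})s^{-i}&=(s^{i+1}as^{-i})(s^ibs^{1-i})(s^ia^{-1}s^{-i-1})=\bar a\,\bar b\,\bar a^{-1},\\
s^{i}(s^{-1}b^{-1}sab)s^{1-i}&=(s^{i-1}b^{-1}s^{-i})(s^{i+1}as^{-i})(s^ibs^{1-i})=\bar b^{-1}\bar a\,\bar b.
\end{align*}
The other four are immediate, using $[s,q]=1$ at a virtual crossing. We obtain
\begin{equation}\label{wirtinger}
\begin{array}{lll}
\text{positive:}& \bar c=\bar a\,\bar b\,\bar a^{-1},\quad& \bar d=\bar a,\\[2pt]
\text{negative:}& \bar c=\bar b,& \bar d=\bar b^{-1}\bar a\,\bar b,\\[2pt]
\text{virtual:}& \bar c=u\,\bar b\,u^{-1},& \bar d=u^{-1}\bar a\,u.
\end{array}
\end{equation}
We call \eqref{wirtinger} the \emph{Wirtinger form} of the system. It is summarized by a single rule.

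\begin{quote}
A strand that crosses another one from the right side of the latter to its left side changes its label from $x$ to $gxg^{-1}$. In the opposite direction, it changes to $g^{-1}xg$. Here $g=1$ when passing over, $g$ is the incoming label of the other strand when passing under, and $g=u$ at a virtual crossing.
\end{quote}

\section{Invariance and the virtual crossing number}\label{sec-inv}

In this section we prove the first three parts of Theorem \ref{main}. All systems are in Wirtinger form, and we drop the bars.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Place marks where the diagrams meet the boundary of the disk of the move, and none in its interior. The diagrams $D$ and $D'$ have the same arcs outside the disk. These arcs have the same numbers $\la$, since the move is a homotopy supported in the disk.

Suppose first that the move is not $(r1)$. Then the strands in the disk can be ordered so that, at each classical crossing, the over-strand comes before the under-strand. Eliminate the arcs inside the disk by Lemma \ref{operations}(a), taking the strands in this order and following the orientation of each. This is allowed because, when its turn comes, each arc equals a word in $u$ and the outer arcs that enter the disk. What remains is a system on the outer arcs, in which the exit label of each strand is a conjugate of its entry label. We check that these words are the same for $D$ and $D'$.

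In $(v1)$, the strand is conjugated once by $u$ and once by $u^{-1}$. In $(r2)$ and $(v2)$, each strand crosses the other once in each direction, with the same $g$ both times, because the upper strand in $(r2)$ keeps its label. In all three moves the exit labels therefore equal the entry labels, as they do when the crossings are absent.

In $(r3)$, $(v3)$ and $(v4)$, a strand $m$ slides past the crossing of two others. We take $m$ to be the top strand in $(r3)$ and the strand with two virtual crossings in $(v4)$. Then $m$ acts on both other strands through the same element $g$, namely its own constant label in $(r3)$ and $u$ otherwise. The move only reverses the order in which each strand meets the other two. This has no effect on a strand that is conjugated only by powers of one element.

That leaves just one strand, the under-strand of the classical crossing past which $m$ slides. Say it goes from the first side of $m$ to the second, being conjugated by $h=g^{\pm1}$. The strand above it, whatever its orientation, has a label $y$ on the first side and $hyh^{-1}$ on the second, and $y$ is the same word for $D$ and $D'$. According as the crossing lies on the first or the second side, the under-strand is conjugated in total by
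$$h\,y^\ep\qquad\text{or}\qquad(hyh^{-1})^\ep\,h,$$
with the same sign $\ep$. These are equal. So $D$ and $D'$ reduce to the same system, which gives the isomorphism and shows that the determinant is unchanged.

Finally, consider a kink in $(r1)$, with consecutive arcs $x,y,z$, where $y$ is the loop. If the strand passes over first, the equations are $y=x$ and $z=x^\ep yx^{-\ep}$, and eliminating $y$ leaves $z=x$. If it passes under first, they are $y=y^\ep xy^{-\ep}$ and $z=y$. Applying Lemma \ref{operations}(c) and eliminating $y$ again leaves $z=x$. So the kink does not change the group, and it multiplies the determinant by $1$ or by
$$\det\Om(y)^\ep=\det\varrho(y^\ep)\,(st)^{\ep n}.$$
No move changes $\mu$, so this proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
Consider the matrix $I-J$ of the Wirtinger form. The rows coming from marks and classical crossings have entries in $R[(st)^{\pm1}]$. Each virtual crossing contributes $n$ rows with entries in $R+R\,sq^{-1}$ and $n$ rows with entries in $R+R\,s^{-1}q$.

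The substitution $(s,t,q)\mapsto(sq^{-1},tq,1)$ fixes $st$ and $sq^{-1}$, so it fixes the matrix. This gives (iii).

Each term of the determinant takes one entry from each row, so $\deg_{q^{\pm1}}\wh H^\varrho_D\le n\,v(D)$. By (i), these two degrees do not change when we pass to a diagram with $v(K)$ virtual crossings. This gives (ii).
\end{proof}

\section{Comparison with braids and elementary ideals}\label{sec-braid}

In this section we show that Definition \ref{def} yields the polynomials of \cite{BDG}. We return to the equations \eqref{relations}.

\begin{proof}[Proof of Theorem \ref{main}(iv)]
Mark the $2k$ endpoints of the braid, and call the closing arcs $x_1,\ldots,x_k$. Eliminating all other arcs from bottom to top leaves the system $x_j=x_j^\be$. Hence
$$\wh H^\varrho_D=(-1)^{n\mu}\det\big(I_{nk}-\Psi_\varrho(\be)\big)=(-1)^{n(k-\mu)}\det\big(\Psi_\varrho(\be)-I_{nk}\big).$$
The permutation of $\be$ has $\mu$ cycles, so $k-\mu$ has the parity of the length of $\be$. That is also the parity of $\writhe(\be)+v(\be)$.
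\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(v)]
Differentiating the relators $xw_x^{-1}$ and $[s,q]$ with respect to the short arcs, $s$ and $q$, and applying $\Om$, gives the matrix
$$M=\begin{bmatrix}I-J_D&*&*\\0&\Om(1-q)&\Om(s-1)\end{bmatrix}.$$
By definition, $H^\varrho_K$ is Wada's invariant \cite{Wada} of $(\VG_D,\al,\varrho)$. It is computed, up to units, by deleting the last block column of $M$, taking the determinant, and dividing by $\det\Om(1-q)\ne0$. The result is $\det(I-J_D)$.

In the untwisted case, $H_K$ is defined as the greatest common divisor of the maximal minors of $M$. Fox's fundamental formula
\begin{equation}\label{fox}
w-1=\sum_z\frac{\partial w}{\partial z}\,(z-1),
\end{equation}
where $z$ runs over the generators, shows that $M$ annihilates the column vector $(t-1,\ldots,t-1,s-1,q-1)$. By Cramer's rule, the maximal minors are proportional to the entries of this vector, up to sign. The last minor is $(1-q)\det(I-J_D)$, so the others are $\pm(t-1)\det(I-J_D)$ and $\pm(s-1)\det(I-J_D)$. Their greatest common divisor is $\det(I-J_D)$.

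The untwisted blocks of $J_D$ in rows $c,d$ and columns $a,b$ at a positive and a negative crossing are
\begin{equation}\label{blocks}
B_+=\begin{bmatrix}1-st&t\\s&0\end{bmatrix},\qquad
B_-=\begin{bmatrix}0&s^{-1}\\t^{-1}&1-(st)^{-1}\end{bmatrix}.
\end{equation}
When $q=1$, the rows at a virtual crossing just identify $c$ with $b$ and $d$ with $a$. These are the relations of the Alexander biquandle, whose determinant defines $G_K(s,t)$. Thus $\wh H_K(s,t,1)=G_K(s,t)$ up to units, and (iii) completes the proof.
\end{proof}

\section{A skein formula and a divisibility property}\label{sec-skein}

In this section we draw two further consequences of Definition \ref{def}. The first is \cite[Theorem 6.1]{BDG}, now for arbitrary diagrams; compare \cite{Sawollek}.

\begin{proposition}\label{skein}
Suppose $D_+$, $D_-$ and $D_0$ agree outside a disk, in which they have a positive crossing, a negative crossing and the oriented smoothing, respectively. Then
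$$\wh H_{D_+}-st\,\wh H_{D_-}=(st-1)\,\wh H_{D_0}.$$
\end{proposition}

\begin{proof}
Add marks so that the arcs $a,b,c,d$ are distinct, with $c=a$ and $d=b$ as their equations in $D_0$. The three Jacobians then differ only in one $2\times2$ block $B$, which is $B_+$, $B_-$ or $I_2$. By multilinearity, $\det(I-J)$ is a fixed linear combination of $1$, the entries of $B$, and $\det B$. By \eqref{blocks}, each of these six functions $f$ satisfies $f(B_+)-st\,f(B_-)=(1-st)f(I_2)$. Smoothing changes $\mu$ by one, which accounts for the sign.
\end{proof}

\begin{example}
The closure of $\tau_1$ has $\wh H=0$. The matrix $\Psi(\si_1\tau_1)$ is triangular with diagonal entries $sq^{-1}$ and $tq$, so the closure of $\si_1\tau_1$ has $\wh H=(1-sq^{-1})(1-tq)$. Proposition \ref{skein} then gives
$$\wh H_K=(st-1)(1-sq^{-1})(1-tq)$$
for the virtual trefoil $K$, the closure of $\si_1^2\tau_1$. Both bounds in Theorem \ref{main}(ii) are attained.
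\end{example}

It is shown in \cite[\S8]{BDG} that $(s-q)^n$ divides $H^\varrho_K$ when $\varrho(s)=\varrho(q)=I_n$, and computations reported there suggest that $\varrho(s)=\varrho(q)$ is enough. Their argument confirms this once it is applied to the Wirtinger form.

\begin{proposition}
If $R$ is a unique factorization domain, then $\det\Om(u-1)$ divides $\wh H^\varrho_K$. In particular, $(s-q)^n$ divides $H^\varrho_K$ whenever $\varrho(s)=\varrho(q)$.
\end{proposition}

\begin{proof}
The words in \eqref{wirtinger} involve only the arcs and $u$, so \eqref{fox} gives
$$\sum_y(I-J)_{xy}\,\Om(y-1)=\Om\Big(\frac{\partial w_x}{\partial u}\Big)\,\Om(u-1).$$
Fix an arc $y_0$, and replace the block column of $I-J$ indexed by $y_0$ with this combination of columns. The left side shows that the new determinant is $\det(I-J)\det\Om(y_0-1)$, and the right side shows that it is a multiple of $\det\Om(u-1)$. Now $\det\Om(y_0-1)$ and $\det\Om(u-1)$ are polynomials in the independent variables $st$ and $sq^{-1}$, respectively, and each has constant term $\pm1$. They are therefore coprime, and the claim follows.
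\end{proof}

\subsection*{Concluding Remarks}

The proof locates all of the indeterminacy of $\wh H^\varrho_K$ in the kinks that pass under before they pass over. The factor $\det\Om(y)$ of such a kink is the factor $\det\varrho(x_ks)(st)^n$ that \cite[Proposition 9.2]{BDG} attaches, up to sign, to the stabilization $\be\mapsto\be\si_k$. The exchange moves, which require the longest calculations in the braid approach, need no separate treatment here.

\end{document}
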